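\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\F}{\mathbf F_q}
\newcommand{\kb}{\overline{k}}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\begin{document}
\pagestyle{plain}
\title{Differential Equations for $\F$-Linear Functions:
the Grothendieck--Katz Conjecture and $G$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the counterparts, for equations with Carlitz derivatives, of the
main conjectures in the arithmetic theory of linear differential equations.
The transcendence degree of any solution of a regular system is determined
by the curvatures of the system modulo primes; in particular, the analog of
the Grothendieck--Katz conjecture holds. Every globally nilpotent system is
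an iterated extension of the trivial equation, which is a strong form of the
Bombieri--Dwork conjecture. Finally, a sharp gap theorem for the heights of
coefficients yields a complete list of the $\F$-linear $G$-functions and
$E$-functions. In contrast to characteristic zero, all of them are linear
combinations of series of hypergeometric type.
\end{abstract}

\section{INTRODUCTION}

Let $k=\F (x)$ be the rational function field over a finite field of
characteristic $p$, and let $\kb$ be its algebraic closure. We consider
$\F$-linear series $u(t)=\sum c_nt^{q^n}$, $c_n\in \kb$, and the operators
$$
\tau u=u^q,\quad (\Delta u)(t)=u(xt)-xu(t),\quad d=\tau^{-1}\Delta .
$$
They correspond to the operators $\zeta$, $\zeta \frac{d}{d\zeta}$ and
$\frac{d}{d\zeta}$ of classical analysis. As usual, $[n]=x^{q^n}-x$, $D_0=1$,
$D_n=[n]D_{n-1}^q$. Since $\tau^id^i=\Delta (\Delta -[1])\cdots (\Delta
-[i-1])$, an equation in the Carlitz derivative $d$ with polynomial
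coefficients can be brought to the form
\begin{equation}\label{eq}
\sum_{i=0}^mp_i(\tau )\Delta^iu=0,\quad p_m\ne 0,
\end{equation}
where the $p_i$ are polynomials over $\kb$. We also consider systems
\begin{equation}\label{sys}
\Delta y=\Pi (\tau )y,
\end{equation}
where $\Pi$ is an $m\times m$ matrix whose entries are fractions of such
polynomials. The exponentials of Drinfeld modules, the Bessel--Carlitz
functions, Thakur's hypergeometric functions \cite{Th} and Kochubei's
polylogarithms satisfy equations of this kind; see the survey \cite{K3}.

The local theory was founded by Kochubei, who treated regular systems in
\cite{K1} and regular singularities in \cite{K2}. His results concern a single
completion of $k$. Here we use all the places of $k$ at once, in order to
find out which solutions are algebraic and which equations have good
arithmetic properties. The closest earlier results known to us are the
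determination of the algebraic hypergeometric series by Thakur, Wen, Yao and
Zhao \cite{TWYZ}, and its extension to fractional parameters by Yao \cite{Y}.

Over number fields these questions lead to well-known conjectures (see
\cite{A1,BCR,DGS}). According to Grothendieck, all solutions of a system are
algebraic if almost all its $p$-curvatures vanish. Katz \cite{Ka2} conjectured
more generally that the $p$-curvatures determine the Lie algebra of the
Galois group. There is also a version for a single solution, due to Andr\'e
and Christol and strengthened by Lam and Litt \cite{LL}. A system whose
$p$-curvatures are nilpotent has regular singularities \cite{Ka1}. The
Bombieri--Dwork conjecture predicts that such systems, and all $G$-functions,
come from geometry. These conjectures are open in general. Grothendieck's
conjecture is known for solvable Galois groups \cite{CC,A2,Bo}, and its analog
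for $q$-difference equations was proved by Di Vizio \cite{DV}. Siegel's
question, whether all $E$-functions can be expressed through hypergeometric
ones, was answered negatively by Fres\'an and Jossen \cite{FJ}.

We solve the corresponding problems for \eqref{eq} and \eqref{sys}, in every
order. The curvature of \eqref{sys} at a prime $P\in \F [x]$ is the matrix
$P(xI+\Pi )$ reduced modulo $P$. For a regular system its leading term is a
semilinear operator $\psi_P$ on the space of initial values. We show that the
transcendence degree of a solution equals the least dimension of a subspace
which contains its initial value and is stable under almost all $\psi_P$
(Theorem 2). Grothendieck's conjecture follows in a strong form: a solution
$\sum y_nt^{q^n}$ is algebraic as soon as, for almost all $P$, the single
coefficient $y_{\deg P}$ is $P$-integral. The proof rests on a criterion of
algebraicity (Theorem 1), which also shows that every globally bounded
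solution of \eqref{eq} is algebraic.

Next we allow an arbitrary singularity at the origin. We prove that almost
all curvatures are nilpotent if and only if the system is equivalent to one
with $\Pi$ strictly triangular and holomorphic at $\tau =0$ (Theorem 3). Thus
the singularity is regular, and the solutions are iterated integrals of
algebraic functions.

The last section deals with the heights of the coefficients. Let $r$ be the
degree of \eqref{eq} in $\tau$. We show (Theorem 4) that a solution either satisfies
$$
h\left( c_n,c_{n-1}^q,\ldots ,c_{n-r+1}^{q^{r-1}}\right) \ge
\left( \frac nr-O(\log n)\right) q^n,
$$
or is, up to a polynomial, a linear combination of the series
$\sum_n(\beta t)^{q^n}/([n]-a)^j$. The constant $1/r$ is the best possible.
This determines all $G$-functions and $E$-functions, and answers the analog
of Siegel's question positively.

\section{A CRITERION OF ALGEBRAICITY}

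We identify $\sum c_nt^{q^n}$ with $\sum c_n\tau^n$ and allow finitely many
negative $n$. These series form a skew field $\kb ((\tau ))$, in which $\tau
c=c^q\tau$, the product is the composition, and $t$ is the unit element. The
least $n$ with $c_n\ne 0$ is denoted by $\ord u$. The ring of polynomials $\kb
\{\tau \}$ is left and right Euclidean. Let $\D \subset \kb ((\tau ))$ be its
skew field of fractions. A finite subset of $\D$ has a common left
denominator and a common right denominator. All vector spaces over $\D$ are
left spaces.

If $Z$ is a matrix of series, $Z_n$ denotes its coefficient at $\tau^n$. The
superscript $(j)$ means that all coefficients from $\kb$ are raised to the
power $q^j$. The operator $T=\Delta +x$ is the right multiplication by $x$, so
it commutes with left multiplications. The system \eqref{sys} reads
$$
Ay=yx,\qquad A=xI+\Pi \in M_m(\D ).
$$
A change of unknowns by a matrix $G\in GL_m(\D )$ replaces $A$ by $G^{-1}AG$.
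Such systems are called {\it equivalent}.

The following fact is classical; we recall Artin's argument.

\begin{lem}
The transcendence degree over $\kb$ of the field generated by $u_1,\ldots
,u_m\in \kb [[\tau ]]$ equals the dimension of their $\D$-span. In particular,
$u\in \kb [[\tau ]]$ is algebraic over $\kb (t)$ if and only if $u\in \D$.
\end{lem}

{\it Proof}. It suffices to show that algebraically dependent series are
$\D$-dependent. Let $\Phi (u)=0$ be a non-trivial relation of the least degree
$\delta$. The polynomial $\Phi (Y+Y')-\Phi (Y)-\Phi (Y')$ has degree $<\delta$
in $Y$ and in $Y'$, and vanishes at $(u(t),u(t'))$. Hence it is zero, and
$\Phi$ is additive. Write $\Phi =\sum_{p^i<q}\Phi_i^{p^i}$ with $\F$-linear
$\Phi_i$. The series $\Phi_i(u)^{p^i}$ involve disjoint sets of powers of $t$,
so that all $\Phi_i(u)$ vanish. $\quad \blacksquare$

\medskip
For a place $v$ of a finite extension $K/k$, let $\deg v$ be the degree of its
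residue field $\mathbf F_v$ over $\F$, and put $|a|_v=q^{-\deg v\cdot
\ord_v(a)/[K:k]}$. Logarithms are taken to the base $q$. The absolute value
of a matrix is the maximum over its entries. The height
$$
h(a_1,\ldots ,a_s)=\sum_v\log \max (1,|a_1|_v,\ldots ,|a_s|_v)
$$
does not depend on $K$, and $h(x)=1$. By the product formula,
\begin{equation}\label{prod}
h(a,az)\ge h(z)\quad \text{if }a\ne 0.
\end{equation}
We shall use {\it Cramer's rule} in the following form. The solution space of
a homogeneous linear system over $\kb$ has a basis in which the height of
each vector is at most the sum of the heights of the equations. Indeed, the
coordinates can be chosen among the minors of the system, up to sign.

For $\rho \ge 1$, the series $\sum_{n\ge 0}c_n\tau^n$ over $K$ with $|c_n|_v\le
\rho^{q^n-1}$ form a ring, which we denote by $\mathcal A_v(\rho )$. The next
lemma is the analog of Eisenstein's theorem.

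\begin{lem}
If $u\in \D$ and $\ord u\ge 1$, then the coefficients of $u$ lie in a finite
extension $K/k$, and $u\in \mathcal A_v(\rho_v)$ for every place $v$ of $K$,
where $\rho_v=1$ for all but finitely many $v$.
\end{lem}

{\it Proof}. We can write $u=(1-Q)^{-1}R=\sum_jQ^jR$, where $Q,R$ are
polynomials without constant terms. Choose $\rho_v$ so that $Q,R\in \mathcal
A_v(\rho_v)$. $\quad \blacksquare$

\medskip
For a matrix $Z$ over $\kb [[\tau ]]$ put
$$
\sigma_n(Z)=h\left( Z_0,Z_1^{(-1)},\ldots ,Z_n^{(-n)}\right) .
$$
By Lemma 2 this sequence is bounded if the entries of $Z$ are algebraic.

\begin{teo}
Let $Z$ be an $m\times e$ matrix over $\kb [[\tau ]]$ such that $AZ=ZA'$, where
$A\in M_m(\D )$, $A'\in M_e(\kb [[\tau ]])$ and $A'_0=xI$. If
$\sigma_n(Z)=o(n)$, then the $\D$-span of the rows of $Z$ has dimension at
most $e$.
\end{teo}

The proof uses an auxiliary function, as in \cite{CC,A2,Bo}. The analytic
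uniformization needed in those papers is replaced by a comparison of the
auxiliary function with its image under a high power of $A'$.

\medskip
{\it Proof}. Suppose that some $e+1$ rows of $Z$ are independent. Consider
the rows $\ell \in \kb \{\tau \}^m$ of degree $<es$ supported on the
corresponding indices. They form a $\kb$-space of dimension $e(e+1)s$. The
condition $\ord \ell Z\ge (e+1)s-1$ consists of fewer linear equations than
that. Letting $s\to \infty$, we obtain rows $\ell$ for which $n_0=\ord \ell Z$
is finite and arbitrarily large, while
$$
\deg \ell \le (1-2\eta )n_0,\qquad \eta =\frac1{2(e+1)}.
$$

Write $A=Q_0^{-1}R_0=R_1Q_1^{-1}$ with scalar polynomials $Q_0,Q_1$ and
polynomial matrices $R_0,R_1$. Fix $c\ge \max (1,m\deg Q_0,\deg R_1)$. The left
submodule $\kb \{\tau \}^mQ_0$ of $\kb \{\tau \}^m$ has codimension at most
$c$. Hence for every polynomial row $\ell'$ there is a polynomial $Q\ne 0$ of
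degree $\le c$ such that $Q\ell'A$ is a polynomial row.

Apply this remark $N=\lfloor \eta n_0/2c\rfloor$ times. We find $Q\ne 0$ of
degree $\le cN$ such that all the rows $\ell_i=Q\ell A^i$, $0\le i\le N$, are
polynomial. Their degrees are at most $\deg \ell +2cN$. The number $n=\ord
\ell_0Z$ lies between $n_0$ and $2n_0$. Thus the conditions
\begin{equation}\label{aux}
\deg \ell_i\le (1-\eta )n,\qquad \ell_{i+1}Q_1=\ell_iR_1,\qquad \ord \ell_0Z\ge n
\end{equation}
have a solution $(\ell_0,\ldots ,\ell_N)$ with $(\ell_0Z)_n\ne 0$.

Regard \eqref{aux} as a linear system for the coefficients of the $\ell_i$.
The middle condition gives $O(n^2)$ equations of height $O(q^{(1-\eta )n})$.
The last one gives, for each $j<n$, $e$ equations of height at most
$q^j\sigma_n(Z)$. By Cramer's rule there is a solution of height $o(nq^n)$ for
which $(\ell_0Z)_n$ has an entry $f\ne 0$. Since $\ell_NZ=\ell_0ZA'^N$, the
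corresponding entry of $(\ell_NZ)_n$ is $fx^{Nq^n}$. By \eqref{prod},
$$
Nq^n\le h\left( f,fx^{Nq^n}\right) \le h(\ell_0,\ell_N)+q^n\sigma_n(Z)=o(nq^n).
$$
This is impossible, because $N\ge \eta n/4c-1$. $\quad \blacksquare$

\begin{cor}
A solution $u\in \kb [[\tau ]]$ of \eqref{eq} is algebraic if and only if
$\sigma_n(u)=o(n)$.
\end{cor}

{\it Proof}. For the sufficiency, apply Theorem 1 to the column
$Z=(t,u,Tu,\ldots ,T^{m-1}u)$, with $A'=x$. Here $\sigma_n(Z)\le
\sigma_n(u)+m$. $\quad \blacksquare$

\medskip
In particular, $u$ is algebraic if it is {\it globally bounded}. This means
that its coefficients lie in a finite extension of $k$, are integral outside
finitely many places, and $u$ has a positive radius of convergence at each of
those places. No assumption on the singularity of \eqref{eq} is needed.

\section{REGULAR SYSTEMS}

By a prime we mean a monic irreducible polynomial $P\in \F [x]$. A property
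holds for {\it almost all} $P$ if the set $S$ of exceptions satisfies
\begin{equation}\label{dens}
\sum_{P\in S,\ \deg P\le n}\frac{\deg P}{q^{\deg P}}=o(n).
\end{equation}
The same sum over all primes is $n+O(1)$. Every set of natural density zero
satisfies \eqref{dens}. Let $O_P$ be the integral closure in $\kb$ of the
localization of $\F [x]$ at $P$. By Lemma 2, the coefficients of an element of
$\D$ lie in $O_P$ for all but finitely many $P$. We always discard the finitely
many primes at which the given data are not integral.

In this section the system \eqref{sys} is {\it regular}, that is $\ord \Pi \ge
1$. Equivalently, it has the form $dy=\Pi'(\tau )y$ with $\ord \Pi'\ge 0$, as in
\cite{K1}. The coefficients of a solution satisfy
\begin{equation}\label{rec}
[n]y_n=\sum_{j=1}^n\Pi_jy_{n-j}^{(j)},
\end{equation}
so each initial value $y_0\in \kb^m$ determines a unique solution. It equals
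$Ey_0$, where $E$ is the matrix solution with $E_0=I$.

Let $\nu =\deg P$. The polynomial $[n]$ is squarefree, and it is divisible by
$P$ exactly when $\nu |n$. Hence $E_0,\ldots ,E_{\nu -1}$ and $PE_\nu$ are
$P$-integral. Comparing coefficients in $P(A)E=EP(x)$, we find that the {\it
curvature} $P(A)\bmod P$ has the form $H_P\tau^\nu +\cdots$, where
\begin{equation}\label{hasse}
H_P\equiv -PE_\nu \pmod P.
\end{equation}
Put $\psi_P(z)=H_Pz^{(\nu )}$ for $z\in O_P^m$. A subspace $V\subset \kb^m$ is
called {\it $P$-stable} if $\psi_P(V\cap O_P^m)\subset V+PO_P^m$. This notion
is compatible with a constant linear change of unknowns, for all but finitely
many $P$.

\begin{teo}
Let $y$ be a solution of a regular system \eqref{sys}.

{\rm (i)} The transcendence degree over $\kb$ of the field generated by the
components of $y$ equals the least dimension of a subspace $V\ni y_0$ which is
$P$-stable for almost all $P$.

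{\rm (ii)} The solution $y$ is algebraic over $\kb (t)$ if and only if
$y_{\deg P}\in O_P^m$ for almost all $P$.

{\rm (iii)} All solutions are algebraic over $\kb (t)$ if and only if
$P(A)\equiv 0\pmod P$ for almost all $P$.
\end{teo}

{\it Proof}. Let $V\ni y_0$ be $P$-stable for almost all $P$. We may assume
that $V=\kb^e\times 0$, $0<e<m$. Split all matrices into blocks accordingly,
and put
$$
U=E_{21}E_{11}^{-1},\qquad Z=\binom IU .
$$
Then $U_0=0$, and $AZ=ZA'$ with $A'=E_{11}xE_{11}^{-1}=A_{11}+A_{12}U$. The
lower block of this identity is the Riccati equation
\begin{equation}\label{ric}
Ux-xU=\Pi_{21}+\Pi_{22}U-U\Pi_{11}-U\Pi_{12}U.
\end{equation}
The coefficients $U_1,\ldots ,U_{\nu -1}$ and the difference $U_\nu
-(E_{21})_\nu$ are $P$-integral. By \eqref{hasse},
\begin{equation}\label{stab}
V\text{ is $P$-stable}\quad \Longleftrightarrow \quad U_\nu \text{ is $P$-integral}.
\end{equation}

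Choose $K$ and $\rho_v$ for the entries of $\Pi$ by Lemma 2. Let $\lambda_n(v)$
be the least number $\lambda \ge \log \rho_v$ such that $\log |U_i|_v\le
(q^i-1)\lambda$ for $1\le i\le n$. The $n$-th coefficient on the left in
\eqref{ric} is $[n]U_n$, while that on the right involves only the $U_i$ with
$i<n$. Since $\mathcal A_v(\rho )$ is a ring,
$$
\lambda_n(v)\le \lambda_{n-1}(v)+\frac{\max (0,-\log |[n]|_v)}{q^n-1}.
$$
The last term vanishes unless $v$ lies over a prime $P$ whose degree divides
$n$. For such $P$ its sum over all $v|P$ is $\deg P/(q^n-1)$. Moreover, by
\eqref{stab}, there is no increase at $n=\deg P$ unless $P$ belongs to a set $S$
satisfying \eqref{dens}. Therefore
$$
\sigma_n(Z)\le \sum_v\lambda_n(v)\le \sum_v\log \rho_v
+\sum_{\substack{P\in S\\ \deg P\le n}}\frac{\deg P}{q^{\deg P}-1}
+\sum_P\sum_{j\ge 2}\frac{\deg P}{q^{j\deg P}-1}.
$$
The double series converges, so $\sigma_n(Z)=o(n)$. By Theorem 1 the rows of
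$U$ lie in the $\D$-span of the rows of $I$, that is, $U$ has entries in $\D$.
Since $y_0\in V$, we have $(-U,I)y=0$. By Lemma 1 the transcendence degree is
at most $e$.

Conversely, let $e$ be the transcendence degree. The space $J=\{\ell \in
\D^m:\ \ell y=0\}$ has dimension $m-e$, and $JA\subset J$ because $Ay=yx$.
Apply Gaussian elimination, always choosing a pivot of the least order in its
row. After a permutation of the unknowns, we get a basis of $J$ formed by the
rows of a matrix $(-U,I)$ with $\ord U\ge 0$. After a further constant change
of unknowns, $U_0=0$. Then $y_0\in V=\kb^e\times 0$.

We have $(-U,I)A=A''(-U,I)$, where $A''=A_{22}-UA_{12}$ defines a regular
system. The matrix $E_{21}-UE_{11}$ solves this system and has zero initial
value, so it vanishes. Thus $E_{21}E_{11}^{-1}=U$ has entries in $\D$. By Lemma
2 and \eqref{stab}, $V$ is $P$-stable for all but finitely many $P$. This
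proves (i).

To prove (ii), adjoin the equation $\Delta u=0$ and apply (i) to the solution
$(t,y)$. The line through $(1,y_0)$ is $P$-stable if and only if
$\psi_P(y_0)\equiv 0\pmod P$, and $\psi_P(y_0)\equiv -Py_\nu$ by \eqref{hasse}.

If $P(A)\equiv 0$ for almost all $P$, then (ii) applies to every solution. If
all solutions are algebraic, then $E$ and $E^{-1}$ are $P$-integral for all but
finitely many $P$, and $P(A)=EP(x)E^{-1}\equiv 0$. $\quad \blacksquare$

\medskip
{\it Remarks}. 1). The classical counterpart of (ii) is false, as
$\exp (\zeta^2)$ shows. The conjecture of \cite{LL} requires $p$-integrality of
the first $\omega (p)$ coefficients, with $\omega (p)/p\to \infty$.

2). If the coefficients are inseparable over $k$, it matters that we reduce
modulo $P$ and not modulo its radical. The series
$$
b=\sum_{n\ge 1}[n]^{1/p}\tau^n=(1-\tau )^{-1}x^{1/p}-x^{1/p}(1-\tau )^{-1}
$$
belongs to $\D$. For the system $\Delta u=bw$, $\Delta w=0$, the off-diagonal
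entry of $P(A)$ is $\sum [n]^{1/p-1}(P^{q^n}-P)\tau^n$. Hence $P(A)\equiv 0\pmod
{P^{1/p}}$ for every $P$. Nevertheless the solution $w=t$, $u=\sum_{n\ge
1}[n]^{1/p-1}t^{q^n}$ is transcendental, by Lemma 2.

3). For a Drinfeld module, $A$ is the polynomial giving the action of $x$, $E$
is the exponential, and $H_P$ is the Hasse invariant. Suppose that two Drinfeld
modules satisfy $H'_Pc^{q^{\deg P}}\equiv cH_P\pmod P$ for some $c\ne 0$ and
almost all $P$. By (i), $E(t)$ and $E'(ct)$ are $\D$-dependent. Then the
period lattices are commensurable after scaling by $c$, so the modules are
isogenous.

\section{GLOBALLY NILPOTENT SYSTEMS}

Now let $A\in M_m(\D )$ be arbitrary. The ring $O_P$ is perfect, so series of
any order with coefficients in $O_P$ form a ring, and they can be reduced modulo
its maximal ideals. We call the system {\it nilpotent at $P$} if all these
reductions of $P(A)$ are nilpotent. Apart from finitely many $P$, this property
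is preserved by equivalence.

\begin{teo}
The following conditions on a system \eqref{sys} are equivalent:

{\rm (i)} it is nilpotent at almost all $P$;

{\rm (ii)} it is nilpotent at all but finitely many $P$;

{\rm (iii)} it is equivalent to a system $\Delta y=N(\tau )y$, where $N\in
M_m(\D )$ is strictly upper triangular and $\ord N\ge 0$.
\end{teo}

We shall exchange the roles of $\tau$ and $T$, as one does in the Mellin
transform. From now on $T$ is also regarded as a variable, and $\tau$ acts on
$\kb (T)$ by $f\mapsto f^{(1)}$, leaving $T$ fixed. For a matrix $B\in GL_r(\kb
(T))$ we write
$$
B_{[n]}=B^{(n-1)}\cdots B^{(1)}B .
$$
The next lemma combines the Chebotarev theorem with a case of the Tate
conjecture for $t$-motives, which is due to Taguchi \cite{Tag} and Tamagawa
\cite{Tam}. We include a proof; the control of the poles follows Tamagawa's
idea.

\begin{lem}
Let $K/k$ be finite and $B\in GL_r(K(T))$, $r\ge 1$. Suppose that, for a set of
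places $v$ of Dirichlet density one, the eigenvalues of $B_{[\deg v]}\bmod v$
are algebraic over $\F$. Then $f^{(1)}=Bf$ for some non-zero $f\in \kb (T)^r$.
\end{lem}

{\it Proof}. The hypothesis persists under finite extensions of $K$. Choose
$\lambda \in \overline{\mathbf F}_q$ such that $B$ is regular and invertible at
all conjugates of $\lambda$. Let $\F (\lambda )=\mathbf F_Q$, $Q=q^e$, and assume
that $\lambda \in K$. Put $z=T-\lambda$ and $\varphi =\tau^e$, so that $\varphi
z=z$. Write $B_{[e]}=C/g$, where $C$ is a polynomial matrix, $g\in K[z]$ and
$g(0)=1$. We may assume that $K$ contains the roots of $g$. Consider the system
\begin{equation}\label{frob}
g\,\varphi (f)=Cf .
\end{equation}

By Lang's theorem, \eqref{frob} has a matrix solution $Y\in
GL_r(K^{\rm sep}[[z]])$. The Galois group acts by $\gamma Y=Y\varrho (\gamma )$,
where $\varrho$ is a continuous representation in $GL_r(\mathbf F_Q[[z]])$.
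Enlarging $K$, we may assume that $\varrho \equiv I\pmod z$. For all but
finitely many $v$, the equations for the coefficients of $Y$ are \'etale at $v$,
and $Y$ is invertible modulo a place over $v$. At such places the identity
$Y^{(\deg v)}=B_{[\deg v]}Y$ shows that $\varrho ({\rm Frob}_v)$ is conjugate to
$B_{[\deg v]}\bmod v$. For a set of $v$ of density one, its characteristic
polynomial therefore has constant coefficients, and so equals $(X-1)^r$. By the
Chebotarev theorem all $\varrho (\gamma )$ are unipotent. By Kolchin's theorem
they have a common fixed vector. Hence \eqref{frob} has a non-zero solution
$f\in K[[z]]^r$.

Fix any place $v$. Choose $H\ge 1$ such that the coefficient of $z^i$ in $C/g$
has absolute value at most $H^{i+1}$ for every $i$. By induction \eqref{frob}
gives the same bound for $f$, so $f$ converges on a disk $|z|_v<\rho_0$ with
$0<\rho_0\le 1$. Put $g_j=\varphi^{-j}(g)$. By \eqref{frob}, $g_1\cdots g_jf$ is
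the product of a polynomial matrix and $\varphi^{-j}(f)$, so it converges for
$|z|_v<\rho_0^{1/Q^j}$. A power of $g_j$ belongs to $K[z]$. Hence $f$ is
meromorphic over the completion $K_v$ on the disk $|z|_v<1$.

A pole of $f$ has the form $b=a^{1/Q^j}$, where $g(a)=0$, $0<|a|_v<1$ and $j\ge
1$. Its order is at most $\deg g$, since the elements $b^{Q^i}$ are distinct. On
the other hand, by the Weierstrass preparation theorem, this order is divisible
by the degree of the purely inseparable extension $K_v(b)/K_v$. That degree is
at least $Q^j/\ord_v(a)$. There are only finitely many pairs $(a,v)$, so $j$ is
bounded independently of $v$. Multiplying $f$ by a suitable polynomial from
$K[z]$ with constant term 1, we remove all the poles at all places. The product
satisfies a system of the same form \eqref{frob}, and we keep the notation $f$,
$g$, $C$ for the new data.

Let $\| \cdot \|_\rho$ be the Gauss norm of radius $\rho$ at $v$. For $\rho <1$ we
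have $\| g\|_{\rho^Q}\ge 1$, whence
$$
\| f\|_\rho^Q=\| \varphi (f)\|_{\rho^Q}\le \| C\|_1\| f\|_\rho .
$$
Letting $\rho \to 1$, we see that all coefficients of $f$ are bounded at $v$ by
$\| C\|_1^{1/(Q-1)}$. This bound is 1 for all but finitely many $v$, so the
coefficients lie in a finite subset of $K$. Thus $f$ has entries in
$K\otimes_{\mathbf F_Q}\mathbf F_Q((z))$. Applying a suitable $\mathbf
F_Q(z)$-linear functional to the second factor, we obtain a non-zero solution
$f\in K(z)^r$ of \eqref{frob}, and hence a non-zero rational solution of
$\tau^ef=B_{[e]}f$.

Finally, the map $\theta =B^{-1}\tau$ satisfies $\theta^e(\mu f)=\mu f$ for $\mu
\in \mathbf F_Q$. The vector $\sum_{i<e}\theta^i(\mu f)=\sum_{i<e}\mu^{q^i}\theta^if$
is fixed by $\theta$, and it is non-zero for some $\mu$. $\quad \blacksquare$

\medskip
{\it Proof of Theorem 3}. Under (iii) the matrix $P(xI+N)$ is triangular with
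diagonal entries $P(x)$. This gives (ii), and (ii) implies (i).

Assume (i). Note that in any finite extension of $k$ the places lying over a set
with the property \eqref{dens} have Dirichlet density zero. Let $\mathbf M$ be the
space of rows $\D^m$, on which $T$ acts by $\ell \mapsto \ell A$. A composition
series of the $\D [T]$-module $\mathbf M$ brings $A$ to a block triangular form,
and the diagonal blocks satisfy (i). So suppose first that $\mathbf M$ is simple.
We shall show that $m=1$ and that $A$ is equivalent to $x$.

The ring $\mathcal R=\kb [T]\{\tau \}$ acts on $\mathbf M$, and every element of
$\mathbf M$ has a non-zero annihilator. Choose non-zero $w\in \mathbf M$ and
$$
L=\sum_{j=0}^rQ_j(T)\tau^j\in \mathcal R,\qquad Q_r\ne 0,\quad Lw=0,
$$
with the least possible $r$. Since $\tau$ is invertible on $\mathbf M$, we have
$Q_0\ne 0$. We claim that $r=0$.

Suppose that $r>0$. Then $\mathbf M$ has no $\kb [T]$-torsion, so it embeds in
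$\kb (T)\otimes_{\kb [T]}\mathbf M$. As $\mathbf M$ is simple, $w,Tw,\ldots
,T^{m-1}w$ is a basis over $\D$, and $w$ is annihilated by an operator
$L_1=\sum_{i\le m}p_i(\tau )T^i\in \mathcal R$ with $p_m\ne 0$. We may take for
$A$ the companion matrix of $p_m^{-1}L_1$. Division with remainder and the
minimality of $r$ show that $L_1\in \kb (T)\{\tau \}L$.

Let $K/k$ be a finite extension over which these operators are defined. Let $v$
be a place of $K$ of degree $n$ over a prime $P$ at which the system is
nilpotent. Excluding finitely many $v$, we can reduce the above relations modulo
$v$. Then $P(A)^m=0$. This means that $P(T)^m$ is a left multiple of $L_1$ over
the skew field of fractions of $\mathbf F_v\{\tau \}$. Every non-zero element of
$\mathbf F_v\{\tau \}$ generates a left ideal of finite index, so it has a
non-zero left multiple in $\F [\tau^n]$. Clearing denominators, we find a
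non-zero $\chi \in \F [X]$ with
$$
\chi (\tau^n)P(T)^m\in \mathbf F_v[T]\{\tau \}L_1\subset \mathbf F_v(T)\{\tau \}L .
$$
The element $\chi (\tau^n)$ is central, so it annihilates the module $\mathbf
F_v(T)\{\tau \}/\mathbf F_v(T)\{\tau \}L$. In the basis $1,\tau ,\ldots
,\tau^{r-1}$ the operator $\tau^n$ has the matrix $B_{[n]}\bmod v$, where $B\in
GL_r(K(T))$ is the companion matrix of $Q_r^{-1}L$. Thus $\chi (B_{[n]})\equiv
0\pmod v$, and Lemma 3 applies. It gives a non-zero $f\in \kb (T)$ with $\sum
Q_jf^{(j)}=0$.

Consequently $L$ is right divisible by $\tau -f^{(1)}/f$. The element $(\tau
-f^{(1)}/f)w$ is annihilated by an operator of degree $r-1$. After clearing
denominators, the minimality of $r$ shows that this element is zero. So $w/f$ is
fixed by $\tau$. Write $f=a/b$ with $a,b\in \kb [T]$. The elements
$$
\tau^j(bw)=a^{(j)}\,(w/f),\qquad j=0,1,2,\ldots ,
$$
are linearly dependent over $\kb$, because the $a^{(j)}$ all have the same
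degree. This is impossible for a non-zero element $bw$ of a vector space over
$\D$. The claim is proved.

Since $r=0$, some non-zero element of $\mathbf M$ is annihilated by $T-a$, with
$a\in \kb$. By simplicity $m=1$, and we may take $A=a$. Then $P(a)\equiv 0\pmod
v$ for a set of places $v$ of $k(a)$ of density one. At such a place $a$ is
congruent to a conjugate of $x$. If $\deg v=n$, it follows that $v$ is a zero of
one of the elements
$$
a-x^{q^j},\quad a^{q^j}-x,\qquad 0\le j\le n/2 .
$$
If all of these elements were non-zero for every $j$, there would be only
$O(q^{n/2})$ such places of degree $n$, a set of density zero. Hence $a=x^{q^j}$
for some $j\in \mathbb Z$, and $\tau^{-j}a\tau^j=x$.

In the general case we conclude that $A$ is equivalent to $xI+N$ with $N$
strictly upper triangular. Conjugation by an elementary matrix with an
off-diagonal entry $c\tau^n$ adds $-c[n]\tau^n$ to the corresponding entry of
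$N$. Otherwise it changes only entries lying farther from the diagonal. Since
$[n]\ne 0$ for $n<0$, we can remove the negative powers of $\tau$, one diagonal
after another. $\quad \blacksquare$

\medskip
{\it Remarks}. 1). A system as in (iii) is solved by repeatedly applying elements
of $\D$ and inverting $\Delta$. The simplest example is the chain of
polylogarithms $\sum_{n\ge 1}t^{q^n}/[n]^j$ from \cite{K3}.

2). Suppose that the reductions of $P(A)$ are zero for almost all $P$. The
constant term of $P(xI+N)$ is congruent to $P'(x)N_0$ times a unipotent matrix,
so $N_0=0$. Thus a system with vanishing curvatures is equivalent to a regular
one, to which Theorem 2 applies.

\section{$G$-FUNCTIONS AND $E$-FUNCTIONS}

Since $c_n$ is the coefficient at $t^{q^n}$, the classical definitions take the
following form. A solution $\sum c_nt^{q^n}$ of an equation \eqref{eq} is a {\it
$G$-function} if $h(c_0,\ldots ,c_n)=O(q^n)$. A solution $\sum a_nt^{q^n}/D_n$ is
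an {\it $E$-function} if $h(a_0,\ldots ,a_n)=O(q^n)$. Siegel's original, weaker,
growth condition corresponds to the bound $o(h(D_n))=o(nq^n)$.

For $a\in \kb$ and $j\ge 0$ put
$$
l_{j,a}(t)=\sum_{n\ge 0,\ [n]\ne a}\frac{t^{q^n}}{([n]-a)^j}.
$$
These series, which correspond to the Lerch transcendent, are $G$-functions.

\begin{teo}
Let $u=\sum c_nt^{q^n}$ satisfy \eqref{eq}, where $\deg p_i\le r$, $r\ge 1$. Then
either $u$ is the sum of a polynomial and a finite linear combination of series
$l_{j,a}(\beta t)$, with $a,\beta \in \kb$, or
\begin{equation}\label{gap}
h\left( c_n,c_{n-1}^q,\ldots ,c_{n-r+1}^{q^{r-1}}\right) \ge
\left( \frac nr-O(\log n)\right) q^n,\qquad n\to \infty .
\end{equation}
\end{teo}

Consider sequences in $\kb$, with termwise operations, and identify two sequences
if they agree for large $n$. The field $\kb (T)$ embeds in this ring of germs by
$f\mapsto (f(x^{q^n}))_n$. The operator $(\tau c)_n=c_{n-1}^q$ is an automorphism of
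the ring, and it extends $f\mapsto f^{(1)}$. Its fixed elements are the germs
$(\beta^{q^n})_n$, $\beta \in \kb$.

Let $M$ be the $\kb (T)$-span of the germs $c,\tau c,\tau^2c,\ldots$. The series
$u$ satisfies some equation \eqref{eq} if and only if $\dim M<\infty$. In our case
$\dim M\le r$. Decreasing $r$ only strengthens \eqref{gap}, and $M=0$ means that
$u$ is a polynomial, so we assume $\dim M=r$. The column $y=(c,\tau c,\ldots
,\tau^{r-1}c)$ is a basis of $M$, and
$$
\tau y=By,\qquad \tau^sy=B_{[s]}y,\qquad B\in GL_r(\kb (T)).
$$
The left-hand side of \eqref{gap} is $h(y_n)$.

Let $\mathbb P^1$ be the projective line over $\kb$ with coordinate $T$. For $j\in
\mathbb Z$, let $\E_j$ be the trivial vector bundle on $\mathbb P^1$ with basis
$\tau^jy$. All these bundles have the generic fibre $M$, so their stalks are
lattices in $M$. The operator $\tau$ maps $(\E_j)_a$ onto $(\E_{j+1})_{a^q}$. Put
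$\FF_s=\E_0+\E_s$, $s\ge 1$. The degree of $\FF_s$ equals the length of
$\FF_s/\E_0$, and also that of $\FF_s/\E_s$. In particular, $\deg \FF_s\le s\deg
\FF_1$.

The following lemma is a quantitative variant of Drinfeld's descent lemma
\cite{Dr}. The two lattices attached below to an infinite orbit are analogous to
the valuation growths of a linear recurrence \cite{vH}.

\begin{lem}
Either $M$ is spanned by $\tau$-fixed elements, or $\deg \FF_s\ge s-O(1)$.
\end{lem}

{\it Proof}. Suppose that the inequality fails. The bundles $\E_0$ and $\E_1$
differ at finitely many points. Outside the orbits of these points under $a\mapsto
a^q$, all the $\E_j$ coincide. At the point $a^{q^i}$ the pair $(\E_0,\E_s)$ is the
image under $\tau^i$ of the pair $((\E_{-i})_a,(\E_{s-i})_a)$.

Let the orbit of $a$ be infinite. For some $j_0$ the lattice $(\E_j)_a$ has a
constant value $\Lambda_+$ for $j\ge j_0$, and a constant value $\Lambda_-$ for
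$j\le -j_0$. If $\Lambda_+\not\subset \Lambda_-$, then every point $a^{q^i}$ with
$j_0\le i\le s-j_0$ contributes to the length of $\FF_s/\E_0$. If
$\Lambda_-\not\subset \Lambda_+$, the same holds for $\FF_s/\E_s$. Hence
$\Lambda_+=\Lambda_-$. The lattice $\tau^i\Lambda_+$ at $a^{q^i}$ then agrees with
$\E_0$ whenever $|i|\ge j_0$.

Let the orbit of $a$ have $e$ elements. Put $z=T-a$, or $z=1/T$ if $a=\infty$. The
operator $\varphi =\tau^e$ fixes $z$ and acts bijectively on $M\otimes \kb ((z))$.
By the Dieudonn\'e--Manin theorem in equal characteristic (\cite{La}, Sect.~2.4 and
Appendix B), this space is a direct sum of subspaces having bases $w,\varphi
w,\ldots ,\varphi^{b-1}w$, where $\varphi^bw=z^\gamma w$, $\gamma \in \mathbb Z$. Let
$\Lambda$ be the lattice spanned by all these bases.

If some $\gamma$ is negative, then $(\Lambda +\varphi^j\Lambda )/\Lambda$ has length
at least $j$. If some $\gamma$ is positive, the same holds for $(\Lambda
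+\varphi^j\Lambda )/\varphi^j\Lambda$. For $0\le i<e$, the completions of
$(\E_{-i})_a$ and $(\E_{s-i})_a$ differ from $\Lambda$ and $\varphi^{\lfloor
s/e\rfloor }\Lambda$ by bounded lengths. So in either case each of the $e$ points of
the orbit would contribute at least $s/e-O(1)$ to the same one of the two lengths.
Hence all $\gamma$ vanish, and $\varphi \Lambda =\Lambda$. At $a^{q^i}$ we take the
lattice $\tau^i(\Lambda \cap M)$.

We have modified $\E_0$ at finitely many points and obtained a vector bundle $\E$
with $\tau \E_a=\E_{a^q}$ for all $a$. For large $N$, the finite-dimensional
$\kb$-space $H^0(\E (N\infty ))$ spans $M$, and $\tau$ acts on it bijectively. By
Lang's theorem it has a basis of fixed elements. $\quad \blacksquare$

\medskip
{\it Proof of Theorem 4}. If $M$ is spanned by fixed elements, then $c_n=\sum_i
f_i(x^{q^n})\beta_i^{q^n}$ for large $n$, with $f_i\in \kb (T)$. Expanding the $f_i$
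in partial fractions, we get the first alternative. So let $\deg \FF_s\ge s-O(1)$.

Put $\xi_n=x^{q^n}$. Choose $n_0$ such that, for $n\ge n_0$, the matrix $B$ is
regular and invertible at $\xi_n$ and $y_{n-1}^{(1)}=B(\xi_n)y_n$. Then $h(y_n)\le
qh(y_{n-1})+O(q^n)$, whence
\begin{equation}\label{up}
h(y_n)=O(nq^n).
\end{equation}

For $n\ge n_0$ define a functional on the stalk $(\E_0)_{\xi_n}$ by
$\varepsilon_n(fy)=f(\xi_n)y_n$, where $f$ is a row of rational functions. The
operator $\tau$ maps $(\E_0)_{\xi_n}$ onto $(\E_0)_{\xi_{n+1}}$, and
$\varepsilon_{n+1}(\tau w)=\varepsilon_n(w)^q$. If $M'\ne 0$ is a $\tau$-stable
subspace of $M$, then
\begin{equation}\label{nonv}
\varepsilon_n\left( M'\cap (\E_0)_{\xi_n}\right) \ne 0\qquad \text{for every }n\ge n_0.
\end{equation}
Indeed, $\tau M'=M'$, so vanishing for one $n$ would imply vanishing for all larger
$n$. Every element of $M'$ would then be the zero germ.

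Let $n$ be large, $s=n-\lceil \log n\rceil$, and $\FF =\FF_s$. Since $n-s\ge n_0$,
the bundles $\E_0$, $\E_s$ and $\FF$ coincide at $\xi_n$, and
\begin{equation}\label{back}
B_{[s]}(\xi_n)y_n=y_{n-s}^{(s)}.
\end{equation}
Write $\FF =\bigoplus \mathcal O(d_i)$, with $d_1\ge \cdots \ge d_r$. All $d_i$ are
non-negative, since $\FF$ is generated by its sections, and $d_1\ge s/r-O(1)$. All
twists below are by multiples of the point $\infty$.

Let $g\in \kb [T]$ be a common denominator of the entries of $B$. There is a constant
$\kappa$, independent of $s$ and $j$, such that the operator $gg^{(s)}\tau$ maps
$H^0(\FF (j))$ into $H^0(\FF (j+\kappa ))$. Put $D=d_1-r\kappa$, which is positive for
large $n$. Take a non-zero section of $\FF (-d_1)$ and apply this operator $0,1,\ldots
,r-1$ times. We get sections of $\FF (-D)$ spanning a $\tau$-stable subspace $M'\ne 0$.
Away from $\infty$, the sections of $\FF (-D)$ generate the direct summand
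$\bigoplus_{d_i\ge D}\mathcal O(d_i)$. Its stalk at $\xi_n$ therefore contains $M'\cap
\FF_{\xi_n}$. By \eqref{nonv} there exists
$$
w\in H^0(\FF (-D)),\qquad \varepsilon_n(w)\ne 0 .
$$

Let $N=\deg \FF =O(s)$. The kernel of the surjection $\E_0\oplus \E_s\to \FF$ has degree
$-N$, and it is a sum of line bundles of non-positive degrees. So its $N$-th twist has no
first cohomology. Hence every section of $\FF (N)$ has the form $ay+b\tau^sy$, where $a,b$
are rows of polynomials of degree $\le N$. Apply this to the sections $w$ and $T^{N+D}w$.
We obtain rows $a,b,a',b'$ of degree $\le N$ such that
\begin{equation}\label{lin}
T^{N+D}\left( a+bB_{[s]}\right) =a'+b'B_{[s]}
\end{equation}
and, by \eqref{back},
$$
\alpha :=a(\xi_n)y_n+b(\xi_n)y_{n-s}^{(s)}\ne 0 .
$$

After multiplication by $gg^{(1)}\cdots g^{(s-1)}$, the identity \eqref{lin} becomes a
system of $O(s)$ linear equations of height $O(q^s)$ for the coefficients of $a,b,a',b'$.
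By Cramer's rule it has a solution with $\alpha \ne 0$ and of height $O(sq^s)=O(q^n)$.
Evaluating \eqref{lin} at $\xi_n$ and multiplying by $y_n$, we get
$$
\xi_n^{N+D}\alpha =a'(\xi_n)y_n+b'(\xi_n)y_{n-s}^{(s)}.
$$
Now \eqref{prod} gives
$$
(N+D)q^n\le h\left( \alpha ,\xi_n^{N+D}\alpha \right) \le Nq^n+O(q^n)+h(y_n)+q^sh(y_{n-s}).
$$
By \eqref{up} the last term is $O(q^n\log n)$. Since $D\ge n/r-O(\log n)$, we obtain
\eqref{gap}. $\quad \blacksquare$

\begin{cor}
Let $\mu \in \mathbb Z$. Suppose that $u=\sum a_nt^{q^n}/D_n^\mu$ satisfies an equation
\eqref{eq} and that $h(a_n)=o(nq^n)$. Then $h(a_0,\ldots ,a_n)=O(q^n)$, and $u$ is the sum
of a polynomial and a finite linear combination of the series
\begin{equation}\label{hyp}
\sum_{n\ge 0,\ [n]\ne a}\frac{(\beta t)^{q^n}}{D_n^\mu ([n]-a)^j},\qquad a,\beta \in \kb
,\quad j\ge 0 .
\end{equation}
\end{cor}

{\it Proof}. The operator $\tau$ multiplies the germ $(D_n)$ by $(T-x)^{-1}$. Hence $\sum
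a_nt^{q^n}$ also satisfies an equation \eqref{eq}. The bound on $h(a_n)$ excludes
\eqref{gap}. $\quad \blacksquare$

\medskip
For $\mu =0$ and $\mu =1$ this gives all $G$-functions and all $E$-functions. It also shows
that Siegel's growth condition defines the same classes. The series \eqref{hyp} are of
hypergeometric type: as for Thakur's series, the ratio $c_n/c_{n-1}^q$ of their coefficients
is, for large $n$, a rational function of $[n]$.

\medskip
{\it Remarks}. 1). The constant in \eqref{gap} cannot be improved for any $r$. The solution
of $\Delta u=\tau^ru$ with $c_0=1$ has $c_n=c_{n-r}^{q^r}/[n]$ if $r|n$, and $c_n=0$
otherwise. For it the left-hand side of \eqref{gap} equals $\lfloor n/r\rfloor q^n$. For
height gaps of $D$-finite series in characteristic zero see \cite{BNZ}.

2). Over number fields, the minimal equation of a $G$-function is globally nilpotent (see
\cite{DGS}), and the converse is conjectured. In our situation both implications fail. The
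$G$-function $l_{1,1}$ is transcendental by Lemma 2, and $(\Delta -1)l_{1,1}\in \D$. So any
system having it as a component of a solution has the composition factor $A=x+1$, and is not
globally nilpotent. On the other hand, $(1-\tau )^{-1}l_{1,0}$ is a component of a solution of
a globally nilpotent system. Its $n$-th coefficient $\sum_{i=1}^n[i]^{-q^{n-i}}$ has a pole of
order $q^{n-\deg P}$ at every prime of degree at most $n$, so it is not a $G$-function.

\end{document}
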